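\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Dmax}{\Delta_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\classic}{\ensuremath{1\,|\,r_j,p_j{=}p,\mathrm{pmtn}\,|\sum w_jC_j}}

\title{Speed Scaling on a Fixed Processor: A Dichotomy for Unit Weights and Quasi-Polynomial Complexity for Unit Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the trade-off between (weighted) flow time and energy on a speed-scalable processor that is fixed in advance, so that only the jobs form the input. We cover every processor with finitely many speeds and every power function $s^\alpha$ with rational $\alpha>1$.

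For unit-weight jobs, we prove that minimizing flow time plus energy is NP-hard for each such $s^\alpha$, including the cube-root rule. For finitely many speeds we obtain a dichotomy: the problem is polynomial-time solvable if saving a unit of processing time never costs more than two units of energy, and NP-hard otherwise.

Weighted unit-size jobs behave differently. On every processor with finitely many speeds, instances with unary length $N$ can be solved exactly in time $N^{O(\log N)}$. However, on none of our processors is there a pseudo-polynomial algorithm unless $\mathsf{FPT}=\mathsf{W[1]}$, and the Exponential Time Hypothesis excludes time $N^{o(\sqrt{\log N/\log\log N})}$. This holds even for a single speed. Under that hypothesis, the classical problem \classic\ is therefore neither solvable in pseudo-polynomial time nor strongly NP-hard.
\end{abstract}

\section{Introduction}

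A processor that runs faster answers its users sooner, but spends more energy on the same work. \emph{Speed scaling} lets the scheduler decide, at every moment, how much energy a faster answer is worth. The available speeds and their power consumptions are set by the hardware. The workload is what changes from one day to the next.

In the standard model there are $n$ preemptable jobs, each with a release time, a volume and a weight. At speed $s$ the processor completes $s$ units of volume per unit of time and draws power $P(s)$. Usually either there are finitely many speeds, or all speeds are allowed and $P(s)=s^\alpha$. The case $\alpha=3$ is known as the cube-root rule. The \emph{flow time} of a job is the time from its release to its completion.

We name problem variants as Barcelo et al.~\cite{BKNPS} do. The prefix FE stands for minimizing total weighted flow time plus energy, and B for minimizing total weighted flow time under an energy budget. It is followed by I (integral flow time, the only kind considered here), then C or D (continuous or discrete speeds), W or U (arbitrary or unit weights), and A or U (arbitrary or unit sizes). A $\star$ stands for either choice.

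Pruhs, Uthaisombut and Woeginger~\cite{PUW} and Albers and Fujiwara~\cite{AF} introduced the two objectives for $P(s)=s^\alpha$, and gave efficient algorithms for jobs of unit size and unit weight. With arbitrary sizes and weights, the problem is strongly $\NP$-hard already at one speed~\cite{LLLR}. For the two cases in between, Barcelo et al.~\cite{BKNPS} proved the budget variants $\NP$-hard on a particular two-speed processor. Antoniadis, Graafsma, Hoeksma and Vlasiou~\cite{AGHV} recently gave hardness proofs for FE-I$\star$UA and FE-I$\star$WU.

These proofs leave open what happens on a given processor. The unit-weight reduction of~\cite{AGHV} lets the power consumption grow with the number of jobs, and its continuous version uses a piecewise linear power function. It therefore applies neither to a fixed set of speeds and powers nor to $s^\alpha$. The unit-size reduction creates exponentially many jobs, encoded by their multiplicities. Both start from \textsc{SubsetSum}, so they do not address inputs with small numbers. Moreover, a complete answer for unit sizes must cover a processor with one speed. This is the problem \classic, a long-standing open entry in the classification of scheduling problems~\cite{BK,FG}.

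\paragraph*{Our contribution}

We call a processor \emph{standard} if it has finitely many speeds or has power function $s^\alpha$ for a rational $\alpha>1$. Our first two results concern unit weights. For a discrete processor, let $\Dmax$ be the largest marginal energy needed to save a unit of processing time (see Section~\ref{sec:prelim}).

\begin{theorem}\label{thm:alpha}
For every fixed rational $\alpha>1$, FE-ICUA and B-ICUA with $P(s)=s^\alpha$ are $\NP$-hard.
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
Fix a discrete processor. FE-IDUA is solvable in polynomial time if $\Dmax\le2$, and is $\NP$-hard otherwise. B-IDUA is solvable in polynomial time if $\Dmax\le0$, and is $\NP$-hard otherwise.
\end{theorem}

The reduction, in Section~\ref{sec:UA}, uses two-job packages as in~\cite{BKNPS}, and a long job followed by a late batch as in~\cite{AGHV}. The new ingredient is to fix a constant price of time and to tune each package so that, at this price, its two job orders have the same cost but different lengths. This removes all dependence of the processor on the instance.

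Our main technical results concern weighted unit-size jobs. Let $N$ denote the \emph{magnitude} of an instance, which is polynomially related to its length when all numbers are written in unary over a common denominator.

\begin{theorem}\label{thm:lower}
Fix a standard processor. Unless $\mathsf{FPT}=\mathsf{W[1]}$, neither FE-I$\star$WU nor B-I$\star$WU can be solved in time polynomial in $N$. Under the Exponential Time Hypothesis (ETH), neither can be solved in time $N^{o(\sqrt{\log N/\log\log N})}$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Fix a discrete processor. FE-IDWU can be solved exactly in time $N^{O(\log N)}$.
\end{theorem}

Pseudo-polynomial algorithms are normally excluded by proving strong $\NP$-hardness. By Theorem~\ref{thm:upper}, such a proof would here put all of $\NP$ in quasi-polynomial time.

\begin{corollary}
Under ETH, FE-IDWU on any fixed discrete processor, and in particular \classic, is neither solvable in pseudo-polynomial time nor strongly $\NP$-hard.
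\end{corollary}

Both theorems rest on one phenomenon: a light job that has been partly processed can overtake a heavy job that has not started. In Section~\ref{sec:WU} we use overtaking to pass values between distant parts of a schedule, and thereby encode \textsc{Clique}. Each overtaking job needs its own scale of numbers, but the ratio between scales depends only on the size of the clique. In Section~\ref{sec:qp} we show that such scales are unavoidable. Only $O(\log N)$ light jobs can run during a period in which heavy jobs wait, and a dynamic program can keep track of them.

Together with the known algorithms for unit sizes and unit weights~\cite{PUW,AF,AGHV}, our results determine, on every standard processor and assuming $\mathsf{FPT}\neq\mathsf{W[1]}$, which of the four job classes admit efficient algorithms.

\paragraph*{Further related work}

The algorithmic study of speed scaling began with Yao, Demers and Shenker~\cite{YDS}. Bunde~\cite{Bunde} showed that, with continuous speeds, optimal values need not be expressible by radicals even for identical jobs, so algorithms in that model work to a prescribed precision. Our reductions have an explicit gap and do not rely on this obstacle. For FE with unit weights there is a $(2+\eps)$-competitive online algorithm~\cite{ALW}. At one speed, weighted flow time admits a PTAS~\cite{ARW}.

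For \classic, Mertzios and Unger~\cite{MU} gave an algorithm that is polynomial for a fixed number of distinct weights. Fomin and Goldengorin~\cite{FG} describe the nested structure of optimal schedules and give an integer programming approach. Baptiste~\cite{Baptiste} solved the non-preemptive problem by a dynamic program whose subproblems consist of a prefix of a job order and an interval of release times. Our subproblems extend his by a logarithmic number of exceptional jobs.

\section{Formal Problem Description and Notation}\label{sec:prelim}

An instance lists its $n$ jobs one by one. Job $j$ has a rational release time $r_j\ge0$, volume $v_j>0$ and weight $w_j>0$. The \emph{magnitude} is the least $N\ge n$ such that all numbers in the instance can be written over a common denominator, with this denominator and all numerators at most $N$.

A schedule consists of finitely many disjoint half-open intervals, in each of which one released job runs at one allowed speed. Idling is free. We write $S_j$, $C_j$ and $x_j$ for the start time, completion time and total processing time of $j$. Job $j$ is \emph{pending} at time $t$ if $r_j\le t<C_j$, and \emph{waiting} if $r_j\le t<S_j$. The total weighted flow time is $F=\sum_jw_j(C_j-r_j)$, and $E$ denotes the energy.

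\paragraph*{Processors.}
Let $e(x)$ be the least energy that processes one unit of volume in processing time $x$. Job $j$ then needs energy $v_je(x_j/v_j)$. For $P(s)=s^\alpha$ we have $e(x)=x^{1-\alpha}$ on $(0,\infty)$.

A discrete processor has positive rational speeds $s_1<\dots<s_k$ and powers $P_1<\dots<P_k$. As in~\cite{AGHV}, we discard any speed that a mixture of two others can replace. Then $e$ is convex on $[1/s_k,1/s_1]$ and has slope $-\Delta_i$ on $[1/s_{i+1},1/s_i]$, where
\[
\Delta_i=\frac{P_{i+1}s_i-P_is_{i+1}}{s_{i+1}-s_i}
\]
is the \emph{shrinking energy} of~\cite{AGHV}. We put $\Dmax=\Delta_{k-1}$, and $\Dmax=-\infty$ if $k=1$.

For a \emph{price of time} $\lambda>0$, let
\[
g(\lambda)=\min_x\,(\lambda x+e(x)),
\]
and let $\xi(\lambda)$ be a minimizer. For $P(s)=s^\alpha$ we have $\xi(\lambda)=((\alpha-1)/\lambda)^{1/\alpha}$.

\subsection{Optimal Schedules and Gaps}

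We use two classical facts about jobs with given processing times. First, for unit weights, the shortest remaining processing time rule (SRPT) minimizes $F$~\cite{Schrage}. Second, deadlines $d_j$ can all be met if and only if
\begin{equation}\label{eq:horn}
\min_{j\in J}r_j+\sum_{j\in J}x_j\le\max_{j\in J}d_j\qquad\text{for every nonempty set $J$ of jobs}
\end{equation}
\cite{Horn}. For a fixed order of the deadlines, these are linear inequalities in $(x,d)$. It follows that FE has an optimal schedule and that the optimal vectors $x$ form a compact set. The following exchange arguments are standard.

\begin{observation}\label{obs:basic}
Every optimal schedule for FE has the following properties.
\begin{enumerate}
\item[(a)] The processor does not idle while a job is pending.
\item[(b)] If $i$ runs at time $t$ while another job $j$ is pending, then $C_i<C_j$, and $j$ does not run in $[t,C_i)$.
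\item[(c)] For unit sizes, if $i$ starts while another job $j$ is pending, then $w_i\ge w_j$. The inequality is strict if $j$ has already started.
\end{enumerate}
\end{observation}
\begin{proof}
If (a) fails, move a short final piece of the pending job into the idle time. If $C_j<C_i$ in (b), exchange a short piece of $i$ at time $t$ with an equally long final piece of $j$, each keeping its speed. Both changes improve the schedule. The second claim of (b) follows from the first with the roles reversed.

For (c), keep the speed at every time. Of the time that $i$ and $j$ use from $S_i$ on, give $j$ the earliest part that completes it, and give $i$ the rest. Now $i$ completes at $C_j$. Job $j$ completes by $C_i$, and strictly earlier if it had started. The cost changes by at most $(w_i-w_j)(C_j-C_i)$, and by strictly less in the latter case. Since $C_j>C_i$ by (b), the claim follows.
\end{proof}

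We treat both objectives at once through the following notion.

\begin{definition}[Gap]
A reduction has \emph{gap} $(F^*,E^*,\eps)$ if a YES-instance yields a schedule with $F\le F^*$ and $E\le E^*$, while for a NO-instance every schedule has $F+E\ge F^*+E^*+\eps$.
\end{definition}

The optimal value of FE distinguishes the two cases. So does the optimal value of B, for any budget in $[E^*,E^*+\eps/2]$. In particular, $F^*$ and $E^*$ only have to be computed up to a small fraction of $\eps$.

\section{Hardness Results}

\subsection{Hardness for Unit Weights}\label{sec:UA}

In this subsection the processor either has $P(s)=s^\alpha$ or is discrete with $\Dmax>2$.

\begin{lemma}\label{lem:price}
There are a rational $\mu>1$ and a constant $c>0$ such that $\xi(\mu+1)>\xi(\mu+2)$ and, for $\lambda\in\{\mu,\mu+1,\mu+2\}$ and all $x$ in the domain of $e$,
\[
\lambda x+e(x)\ge g(\lambda)+c\min\{1,(x-\xi(\lambda))^2\}.
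\]
\end{lemma}
\begin{proof}
For $s^\alpha$, take $\mu=2$ and use that $e''$ is positive and decreasing. For a discrete processor, take $\mu\in(\max\{1,\Dmax-2\},\Dmax-1)$ such that none of the three prices equals any $\Delta_i$. Each function $\lambda x+e(x)$ is then convex and piecewise linear with nonzero slopes, which gives the inequality. Since $\mu+1<\Dmax<\mu+2$, we have $\xi(\mu+2)=1/s_k<\xi(\mu+1)$.
\end{proof}

Write $\xi_l=\xi(\mu+l)$ and $g_l=g(\mu+l)$ for $l=0,1,2$. Choose a rational $b\in(0,1)$ so close to $1$ that
\[
\rho:=(1-b)(g_2-g_1)\le\xi_2 .
\]
Put $\theta=(1-b)(\xi_1-\xi_2)>0$ and $q=\lceil\mu\rceil$. These constants depend only on the processor.

Consider a \textsc{SubsetSum} instance with positive integers $a_1,\dots,a_m$ of sum $\Sigma$ and target $A\in[0,\Sigma]$. We construct $n=2m+1+q$ jobs. There is an integer $\Lambda=O(n)$ such that every optimal schedule of $n$ unit-weight jobs satisfies
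\begin{equation}\label{eq:moderate}
1/\Lambda\le x_j/v_j\le\Lambda\qquad\text{for all }j.
\end{equation}
This is clear for discrete processors. For $s^\alpha$, shortening a job by a small $\delta$ saves at least $\delta$ flow time, and lengthening it costs at most $n\delta$, so $\xi(n)\le x_j/v_j\le\xi(1)$. We take $\Lambda$ large enough that $\xi_0,\xi_1,\xi_2$ and $\xi(1),\dots,\xi(q)$ also lie in $[1/\Lambda,\Lambda]$.

Let $G=3\Lambda\Sigma$, $V=\Lambda(m+2)G$ and $V'=2\Lambda^2V$. The jobs are as follows. We round irrational release times at the end.
\begin{itemize}
\item \emph{Long job.} Job $0$ has volume $V$ and is released at time $0$.
\item \emph{Packages.} For $i=1,\dots,m$, job $(i,1)$ has volume $a_i$ and is released at $iG$. Job $(i,2)$ has volume $ba_i$ and is released at $iG+\rho a_i$.
\item \emph{Closing jobs.} There are $q$ jobs of volume $V'$, released at $T=V\xi_0+(\xi_2+b\xi_1)\Sigma+\theta A$.
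\end{itemize}

\begin{lemma}\label{lem:UAgap}
This reduction has a gap $(F^*,E^*,\eps)$ with $1/\eps=O(n^2V)$.
\end{lemma}
\begin{proof}
Consider the SRPT schedule for processing times that satisfy \eqref{eq:moderate}. Until time $(m+1)G$, job $0$ has remaining time at least $G$. Hence package $i$ has priority over it and finishes by $(i+1)G$. Each closing job is longer than every non-closing job, so the closing jobs run last. Therefore
\[
C_0=x_0+\sum_i(x_{i,1}+x_{i,2}),\qquad
F=C_0+q\max\{C_0-T,0\}+\sum_iF_i+\sum_{l=1}^q l\,x'_l ,
\]
where $x'_l$ is the $l$th longest processing time of a closing job and $F_i$ is the flow time of package $i$. Comparing the two job orders gives
\[
F_i\ge\min\{x_{i,1}+2x_{i,2},\ 2x_{i,1}+x_{i,2}-\rho a_i\},
\]
with equality if $x_{i,1}\ge\rho a_i$. With $c'=\min\{\mu-1,1\}$, we also have
\[
C_0+q\max\{C_0-T,0\}\ge\mu C_0-(\mu-1)T+c'|C_0-T|,
\]
with equality if $C_0=T$.

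For $I\subseteq\{1,\dots,m\}$, define prices $\lambda_0=\mu$ and
\[
(\lambda_{i,1},\lambda_{i,2})=\begin{cases}(\mu+1,\mu+2)&\text{if }i\in I,\\(\mu+2,\mu+1)&\text{if }i\notin I.\end{cases}
\]
Sums over $j$ below range over the non-closing jobs. By the choice of $T$,
\begin{equation}\label{eq:length}
\sum_jv_j\xi(\lambda_j)=T+\theta\Bigl(\sum_{i\in I}a_i-A\Bigr).
\end{equation}
Let $I$ consist of the packages for which the first term attains the minimum. Then $\lambda_j$ is the coefficient of $x_j$ in $\mu C_0$ plus the bounds on the $F_i$. By the choice of $\rho$, we have $g_1+bg_2=g_2+bg_1-\rho$. Lemma~\ref{lem:price} therefore gives
\begin{equation}\label{eq:UAbound}
F+E\ge\Omega+c'|C_0-T|+c\sum_jv_j\min\{1,(x_j/v_j-\xi(\lambda_j))^2\},
\end{equation}
where $\Omega=Vg_0-(\mu-1)T+(g_1+bg_2)\Sigma+V'\sum_{l=1}^qg(l)$ does not depend on $I$.

For a NO-instance, apply this to an optimal schedule, which we may take to follow SRPT. By \eqref{eq:length}, one of the numbers $|C_0-T|$ and $|x_j-v_j\xi(\lambda_j)|$ is at least $\theta/n$. Since $b\le v_j\le V$, the right side of \eqref{eq:UAbound} is at least $\Omega+\eps$, where $\eps$ is a fixed positive rational multiple of $1/(n^2V)$.

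For a YES-instance, let $I$ be a solution. Take $x_j=v_j\xi(\lambda_j)$, and give the closing jobs the times $V'\xi(1),\dots,V'\xi(q)$. Then $C_0=T$ and $x_{i,1}\ge\xi_2a_i\ge\rho a_i$, so $F+E\le\Omega$. The energy of this schedule depends on $I$ only through $\sum_{i\in I}a_i=A$. We call it $E^*$ and put $F^*=\Omega-E^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha} and of the hardness claims in Theorem~\ref{thm:dichotomy}]
All numbers above can be computed to polynomially many bits in polynomial time. Round each release time by at most $\eps/(8n)$. A schedule for either instance, delayed by this amount, is feasible for the other, with the same energy and at most $\eps/4$ more flow time. The rounded instance thus has gap $(F^*+\eps/4,E^*,\eps/2)$. This proves that FE and B are $\NP$-hard for $s^\alpha$ and for $\Dmax>2$.

Multiplying all powers and the budget by a constant does not change the budget problem. Hence B-IDUA is $\NP$-hard whenever $\Dmax>0$.
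\end{proof}

\subsection{Hardness for Unit Sizes}\label{sec:WU}

We reduce from \textsc{Clique}. Fix a graph on the vertices $0,\dots,\nu-1$ and a clique size $\omega$ with $2\le\omega\le\nu$. Call a number \emph{small} if its absolute value is $\nu^{O(1)}$, and \emph{moderate} if it is $2^{O(\omega^2\log\omega)}\nu^{O(1)}$. Most of the work concerns a single speed.

\begin{proposition}\label{prop:one}
In time $\nu^{O(1)}$ one can construct $n$ jobs with a common processing time $p$, release times in $[0,np)$ and weights at least $2$, and a threshold $F_0$. All these numbers are moderate integers, and the following holds. If the graph has an $\omega$-clique, some schedule within $[0,np)$ has $F\le F_0$. Otherwise, every schedule has $F\ge F_0+1$.
\end{proposition}

With numbers in binary, this is an ordinary $\NP$-hardness reduction. What we need for Theorem~\ref{thm:lower} is that the numbers are moderate. The proof passes through two intermediate problems.

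\subsubsection*{From cliques to chains}

\begin{definition}[Chain]
A \emph{chain} has positions $1,\dots,M$ and a domain $\{0,\dots,D\}$. Position $j$ carries a function $f_j\colon\{0,\dots,D\}\to\mathbb Z$ and a positive integer $a_j$. Each position $j$ in a set $\W$ has a \emph{wire} to a position $j^+>j$, and the map $j\mapsto j^+$ is strictly increasing. For $z\in\{0,\dots,D\}^M$, $z_0=0$ and coefficients $\eta_j$, let
\[
H_\eta(z)=\sum_{j=1}^M\bigl(f_j(z_j)+a_jz_{j-1}z_j\bigr)+\sum_{j\in\W}\eta_j|z_j-z_{j^+}| .
\]
\end{definition}

\begin{lemma}\label{lem:chain}
In polynomial time one can construct a chain with $M=O(\omega^2)$ and small $D$, $a_j$ and $f_j$, such that the following holds whenever $\eta_j\ge a_j/(4M)$ for all $j\in\W$. If the graph has an $\omega$-clique, then $\min H_\eta=0$. Otherwise, $\min H_\eta\ge1$.
\end{lemma}
\begin{proof}
Let $D=\nu^2-1$. We first build a function $\Psi$ of variables with values in $\{0,\dots,D\}$. A \emph{vertex variable} is valid if its value is less than $\nu$. An \emph{edge variable} is valid if its value is $\nu u+v$ for two adjacent vertices $u,v$.

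Start with a list of $\omega$ vertex variables. Odd-even transposition sort reverses a list in $\omega$ rounds, each of which exchanges disjoint adjacent pairs~\cite[Section~5.3.4]{Knuth}. Every two entries are exchanged at some point. To exchange $(u,v)$, introduce an edge variable $y$ and vertex variables $u',v'$, and let this part of the list pass through six states:
\[
(\underline{u,v}),\quad(\underline{u,y},v),\quad(u,\underline{y,v}),\quad(\underline{v',y},u'),\quad(v',\underline{y,u'}),\quad(\underline{v',u'}).
\]
We call the underlined pairs \emph{marked}. The exchanges of a round take place simultaneously. Let $\Psi$ be the number of invalid variables plus the sum, over all exchanges, of
\[
(y-\nu u-v)^2+(y-\nu u'-v')^2 .
\]
Then $\Psi$ is a nonnegative integer. If it vanishes, then in every exchange $u'=u$, $v'=v$, and $u,v$ are adjacent. Thus $\Psi$ has a zero exactly when there is an $\omega$-clique. Moreover, $\Psi$ is a sum of functions of single variables and of one term $\lambda uv$ for each marked pair $(u,v)$, where the coefficient $\lambda$ is a nonzero integer.

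Append an unmarked copy of the last list. This gives lists $\LL_1,\dots,\LL_{6\omega+1}$ of length $O(\omega)$. Each variable occurs in a consecutive range of lists, and two consecutive lists order their common variables in the same way. The marked pairs of a list are disjoint.

\emph{Positions.} Row $t$ contains a \emph{variable cell} for each entry of $\LL_t$ and a \emph{product cell} for each marked pair of $\LL_{t-1}$, where $\LL_0$ is empty. To order the row, take $\LL_{t-1}$ and insert each product cell between its two variables. Then delete the variables missing from $\LL_t$, and insert the new ones consistently with $\LL_t$. Each cell consists of three consecutive positions: a spacer, a left position and a right position. Concatenating the rows gives $M=O(\omega^2)$ positions.

\emph{Labels and wires.} Write $\bar u=D-u$. The left and right positions of a cell of $u$ are labelled $(u,\bar u)$. The exception is when, in that list, $u$ is the first member of a marked pair with $\lambda>0$; then they are labelled $(\bar u,u)$.

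For a marked pair $(u,v)$, wire the right position of $u$ and the left position of $v$ to the left and right positions of their product cell. These inherit the labels, which are $(u,v)$ if $\lambda>0$ and $(\bar u,v)$ if $\lambda<0$. For each variable that also occurs in the next list, wire one labelled position of its cell that has no outgoing wire yet to the equally labelled position of its next cell. By the order of the rows, the wires form a strictly increasing map.

\emph{Costs.} If $\lambda<0$, then $\lambda uv=|\lambda|\bar uv+\lambda Dv$. Hence there is a function $H_0(z)$ that equals $\Psi$ whenever all labelled positions take the values of their labels, and that consists of functions of single positions and of a term $|\lambda|z_{\rm left}z_{\rm right}$ for each product cell. Let $B$ be a small integer with $|H_0|\le B$ everywhere, and put $A=2M(B+1)$. Add $A(z_{\rm left}+z_{\rm right}-D)^2$ for each variable cell, and $2Az_{j-1}z_j$ for each spacer or left position $j$. Expanding this sum defines $f_j$ and $a_j$.

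Every $j\in\W$ has $a_j=2A$, and so $\eta_j\ge B+1$. All terms of $H_\eta-H_0$ are nonnegative. Thus $H_\eta(z)\ge1$ if the ends of some wire differ, or if some variable cell has $z_{\rm left}+z_{\rm right}\ne D$. Otherwise $z$ agrees with the labels under some assignment of the variables. Then $H_\eta(z)\ge\Psi$, with equality if all spacers are $0$.
\end{proof}

\subsubsection*{From chains to slot assignments}

\begin{definition}[Slot assignment]
There are $K$ items, each with two numbers $u$ and $r$, and slots $0,\dots,K-1$. Slot $t$ has a threshold $d_t$ and an integer $c_t$, where $c_0=0$ and $c_{t+1}\ge c_t+2$. For a bijection $\pi$ from slots to items, let $\rho_t=\min_{t'\le t}r_{\pi(t')}$. The assignment $\pi$ is \emph{feasible} if $\rho_t\le d_t$ for all $t$. Its cost is $\sum_t(c_tu_{\pi(t)}+\rho_t)$.
\end{definition}

Items will become jobs, and $\pi$ will be their completion order. We create one group of items for each position of the chain. The thresholds force one item of each group, its \emph{leader}, into an early slot, and the choice of the leader encodes $z_j$. Consecutive leaders interact through $\rho_t$, which produces the term $a_jz_{j-1}z_j$. The other items of the group are placed much later, around a later leader, which produces the term of the wire.

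\emph{Parameters.} Take the chain from Lemma~\ref{lem:chain}. For $0\le j\le M$, let
\[
q_j=\max\bigl(\{j+1\}\cup\{i^+:i\in\W,\ i\le j\}\bigr),\qquad
o_j=\begin{cases}0&\text{if }j\in\W,\\ j(D+1)&\text{otherwise.}\end{cases}
\]
For $1\le j\le M$, let
\[
\ell_j=3(q_j-j+1),\qquad\eta_j=\frac{a_j}{\ell_j-2},\qquad\gamma_j=\ell_j\eta_j .
\]
Since $6\le\ell_j\le3M+3$, we have $\eta_j\ge a_j/(4M)$ and $\gamma_j>1$.

For $x,y\in\{0,\dots,D\}^M$, put $y_0=0$. Put $\hat y_j=y_{j^+}$ if $j\in\W$, and $\hat y_j=0$ otherwise. The following expression will appear in the cost:
\[
\Theta(x,y)=\sum_{j=1}^M\Bigl(a_jx_jy_{j-1}-\gamma_jx_jy_j+\eta_j\bigl(2o_jx_j+x_j^2+\hat y_j^2+|x_j-\hat y_j|\bigr)\Bigr).
\]
Let $\Pi$ be a small integer with $\Pi>2|\Theta|$ everywhere. In $H_\eta(x)-\Theta(x,x)$, all terms that involve two coordinates cancel. We can therefore read off functions $\phi_j$ with small values such that
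\begin{equation}\label{eq:phi}
\sum_{j=1}^M\phi_j(x_j)=H_\eta(x)-\Theta(x,x)+\Pi\sum_{j=1}^Mx_j .
\end{equation}
Finally, choose a small integer $L$ larger than both $(M+1)(D+1)$ and $4MD\max_{j,x}|\phi_j(x)|$.

\emph{Slots.} Let $b_j=q_jL+o_j$ and $K=b_M+D+1\le(M+2)L$, and set
\[
c_t=2t+L\lfloor t/L\rfloor .
\]
For $0\le i\le M$, the \emph{window} $T_i$ consists of the slots $iL,\dots,iL+D$. We partition the slots into the \emph{zones} $Z_0=[0,b_0+D]$ and $Z_j=(b_{j-1}+D,\,b_j+D]$ for $1\le j\le M$.

If $j\in\W$, then $q_j=j^+>q_{j-1}$. If $j\ge1$ is not in $\W$, then $o_j\ge o_{j-1}+D+1$. In both cases $Z_j$ contains the slots $b_j,\dots,b_j+D$. In the first case these slots form the window $T_{j^+}$, and in the second they meet no window. On these slots, as on each window, $c_t$ increases in steps of $2$.

Each window $T_i$ thus lies in a single zone, whose index we denote by $\zeta(i)$. For $j\ge1$, the zone $Z_j$ begins after $T_j$ ends, because $q_{j-1}\ge j$. In particular, $\zeta(i)\le i$ for all $i$.

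\emph{Items.} Let $n_j$ be $|Z_j|$ minus the number of windows in $Z_j$. There are groups $G_0,\dots,G_{M+1}$ with
\[
|G_0|=n_0,\qquad |G_j|=n_j+1\ge D+1\quad(1\le j\le M),\qquad |G_{M+1}|=1 .
\]
These sizes sum to $K$. For $1\le j\le M$, the group $G_j$ has exactly one item of each \emph{type} $1,\dots,D$. All other items have type $0$. An item of type $x$ in $G_j$ has
\[
u(j,x)=\Gamma U_j-\eta_jx,\qquad r(j,x)=\Gamma R_j+\Pi j-\gamma_jx+\phi_j(x)/L ,
\]
where $\eta_j$, $\gamma_j$ and $\phi_j$ are zero for $j\in\{0,M+1\}$. Here $U_0=R_0=0$ and, with $\beta=7(M+2)^2$,
\[
U_{i+1}=U_i-\beta^{i+1},\qquad R_{i+1}=R_i-2\sum_{l=\zeta(i)+1}^{i+1}\beta^l\qquad(0\le i\le M).
\]
We call the terms containing $\Gamma$ \emph{coarse} and the others \emph{fine}. If $B'$ bounds the absolute values of the fine parts of all $u(j,x)$ and $r(j,x)$, we take a small integer $\Gamma>2K(c_{K-1}+1)B'$.

By the choice of $\Gamma$ and $L$, the value $r(j,x)$ strictly decreases in the lexicographic order of $(j,x)$. So $\rho_t$ is determined by the lexicographically largest item in the slots $0,\dots,t$. The cost of an assignment is accordingly $\Gamma$ times an integer \emph{coarse cost}, plus a \emph{fine cost} of absolute value less than $\Gamma/2$.

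\emph{Thresholds.} Let $d_0=r(1,0)$. For $1\le i\le M$, let
\[
d_{iL+y}=r(i,y+1)\quad(0\le y<D),\qquad d_{iL+D}=r(i+1,0).
\]
All other thresholds equal $r(0,0)$ and impose no restriction.

For $0\le i\le M$, let $\tau_i$ be the first slot that holds an item of $G_{i+1}\cup\dots\cup G_{M+1}$. Every feasible assignment has $\tau_0=0$ and $\tau_i\le iL+D$. We call an assignment \emph{canonical} if $\tau_0=0$, each $\tau_i$ lies in $T_i$ and holds an item of $G_{i+1}$, and all remaining slots of each zone $Z_j$ hold items of $G_j$. The item in slot $\tau_i$ is then the leader of $G_{i+1}$.

\begin{lemma}\label{lem:coarse}
All canonical assignments have the same coarse cost. Every other feasible assignment has a larger coarse cost.
\end{lemma}
\begin{proof}
For $1\le l\le M+1$, let $X_l$ be the set of slots holding items of $G_l\cup\dots\cup G_{M+1}$. Let
\[
Y_l=Z_l\cup\dots\cup Z_M,\qquad I_l=\{i:\zeta(i)<l\le i+1\},
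\]
where $Y_{M+1}=\emptyset$. The group sizes and $\zeta(i)\le i$ give $|X_l|=|Y_l|+|I_l|$. Write $c(X)=\sum_{t\in X}c_t$. The coarse cost is
\[
-\sum_{l=1}^{M+1}\beta^lc(X_l)+\sum_{i=0}^M(R_{i+1}-R_i)(K-\tau_i).
\]
Up to a constant, this equals $\sum_l\beta^l\Phi_l$, where
\[
\Phi_l=c(Y_l)-c(X_l)+\sum_{i\in I_l}(2\tau_i+iL).
\]
The set $Y_l$ consists of the last $|Y_l|$ slots. Hence we always have
\begin{equation}\label{eq:crude}
\Phi_l\ge-|I_l|\,c_{K-1}\ge-3(M+2)^2L .
\end{equation}
The slots $\tau_i$ with $i\in I_l$ belong to $X_l$. If they are distinct, then
\begin{equation}\label{eq:exact}
\Phi_l=\Bigl(c(Y_l)-c\bigl(X_l\setminus\{\tau_i:i\in I_l\}\bigr)\Bigr)+L\sum_{i\in I_l}\bigl(i-\lfloor\tau_i/L\rfloor\bigr).
\end{equation}
The first term is nonnegative, and vanishes only if its two sets coincide. Each summand of the second is nonnegative if the assignment is feasible or canonical.

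Suppose that a feasible assignment has $\tau_i<iL$ for some $i$, and take the largest such $i$. Then $\tau_i,\dots,\tau_M$ are distinct, so \eqref{eq:exact} applies to all $l\ge i+1$. Since $i\in I_{i+1}$, it gives $\Phi_{i+1}\ge L$. Using \eqref{eq:crude} for $l\le i$, we obtain
\[
\sum_l\beta^l\Phi_l\ge\beta^{i+1}L-2\beta^i\cdot3(M+2)^2L>0 .
\]
In the remaining case, $\tau_i\in T_i$ for all $i$. Then $\tau_i$ holds an item of $G_{i+1}$, and \eqref{eq:exact} applies to all $l$. So $\sum_l\beta^l\Phi_l\ge0$, with equality exactly when $X_l=Y_l\cup\{\tau_i:i\in I_l\}$ for all $l$. This condition says that the assignment is canonical.
\end{proof}

\begin{lemma}\label{lem:fine}
One can compute a number $\Omega$ in polynomial time such that the least cost of a feasible assignment differs from $\Omega+\min H_\eta$ by less than $1/4$.
\end{lemma}
\begin{proof}
Consider a canonical assignment. For $1\le j\le M$, let $x_j$ be the type of the leader of $G_j$, and let $y_j=\tau_j-jL$. Every pair $(x,y)$ occurs. The other items of $G_j$ lie after $T_j$, so $\rho_t=r(j,x_j)$ for $\tau_{j-1}\le t<\tau_j$. Hence the assignment is feasible if and only if $y_j\le x_j$ for all $j$. In particular, feasible canonical assignments exist. By Lemma~\ref{lem:coarse} and the choice of $\Gamma$, it remains to minimize the fine cost among them.

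Given $x$ and $y$, it is optimal to arrange the non-leaders of $G_j$ by increasing type. The last $D$ of them then have the types $\{0,\dots,D\}\setminus\{x_j\}$, and all earlier ones have type $0$. These last $D$ items occupy the slots $b_j+t$ with $t\in\{0,\dots,D\}\setminus\{\hat y_j\}$. The $t$th smallest element of $\{0,\dots,D\}\setminus\{x\}$ is $t-[t\le x]$, where $[\cdot]$ denotes an indicator, and
\[
2\sum_{t=1}^D(t-[t\le x])(t-[t\le y])=2\sum_{t=1}^Dt^2-x^2-y^2-|x-y| .
\]
The leader occupies slot $(j-1)L+y_{j-1}$, and $c_{b_j}-c_{(j-1)L}=\ell_jL+2o_j$. Up to a constant, the fine parts of the $u$-values in $G_j$ therefore contribute
\[
\eta_j\bigl((\ell_jL+2o_j-2y_{j-1})x_j+x_j^2+\hat y_j^2+|x_j-\hat y_j|\bigr).
\]
The fine parts of the $\rho_t$ contribute
\[
\sum_{j=1}^M\bigl(\Pi j-\gamma_jx_j+\phi_j(x_j)/L\bigr)(L+y_j-y_{j-1})+\Pi(M+1)(K-ML-y_M).
\]
The terms with the factor $\Pi$ sum to a constant minus $\Pi\sum_jy_j$. The multiples of $Lx_j$ in the two contributions cancel, because $\gamma_j=\ell_j\eta_j$. The coefficient of $x_jy_{j-1}$ is $\gamma_j-2\eta_j=a_j$. For a constant $\Omega$, the total cost is thus
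\[
\Omega+\Theta(x,y)+\sum_j\bigl(\phi_j(x_j)-\Pi y_j\bigr)+\delta,\qquad\text{where }\delta=\frac1L\sum_j\phi_j(x_j)(y_j-y_{j-1}).
\]
The choice of $L$ gives $|\delta|<1/4$. By \eqref{eq:phi}, the cost equals
\[
\Omega+H_\eta(x)+\Bigl(\Theta(x,y)-\Theta(x,x)+\Pi\sum_j(x_j-y_j)\Bigr)+\delta .
\]
The bracket vanishes for $y=x$. It is positive for every other feasible $y$, by the choice of $\Pi$. This proves the estimate. To compute $\Omega$, evaluate the assignment with $x=y=0$, for which $\delta=0$.
\end{proof}

All denominators in the construction divide $L\,(3M+1)!$. We multiply all $u$-values, $r$-values and thresholds by this number. Adding a constant to all $u$-values, or to all $r$-values and thresholds, shifts all costs equally. So we may assume that all of them are integers in $[0,U]$, and that the least $r$-value is $0$. By Lemmas~\ref{lem:chain} and~\ref{lem:fine}, we obtain an integer $\Omega'$ such that the graph has an $\omega$-clique if and only if some feasible assignment costs at most $\Omega'$. The numbers $K$ and $c_t$ are small. Since $M=O(\omega^2)$ and $\beta=O(M^2)$, the numbers $U$ and $\Omega'$ are moderate.

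\subsubsection*{From slot assignments to schedules}

As is common in such reductions, we use very heavy jobs to block parts of the time axis.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $p=KU^2+|\Omega'|+2$. Each item $(u,r)$ becomes a \emph{main job} with release time $r$ and weight $p+u$. For each $t\le K-2$, we add $c_{t+1}-c_t-1$ \emph{blockers}, released at
\[
(c_t+1)p+d_t\qquad\text{and}\qquad(c_t+1+i)p+U\quad(1\le i\le c_{t+1}-c_t-2).
\]
This gives $n=c_{K-1}+1$ jobs. All blockers can run immediately upon release without overlapping. Suppose for now that they do, and call the remaining time \emph{free}.

Exactly $(t+1)p$ units of free time precede time $(c_t+1)p$. For $0\le\rho\le U$ and $t\le K-2$, the free time therefore first reaches $(t+1)p+\rho$ at time $(c_t+1)p+\rho+p\,[\rho>d_t]$. The same holds for $t=K-1$ and $\rho=0$.

Let $\pi$ be the completion order of the main jobs. None of the jobs $\pi(0),\dots,\pi(t)$ can run before $\rho_t$, and all time before $\rho_t$ is free. Since also $\rho_{K-1}=0$, we get for all $t$ that
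\begin{equation}\label{eq:completion}
C_{\pi(t)}\ge(c_t+1)p+\rho_t+p\,[\rho_t>d_t].
\end{equation}
Conversely, for any $\pi$, using $\pi$ as a priority order in the free time attains all these bounds. Indeed, all main jobs are released by time $U<p$, before any of them can finish. So the jobs $\pi(0),\dots,\pi(t)$ use all free time from $\rho_t$ until they are complete. The values $(t+1)p+\rho_t$ strictly increase with $t$, so $\pi(t)$ is the last of these jobs to complete. This schedule ends at time $np$.

Put $A_0=p^2\sum_t(c_t+1)+p\sum_tu_{\pi(t)}$, which does not depend on $\pi$. With equality in \eqref{eq:completion}, the main jobs have weighted completion time
\[
A_0+p\cdot\mathrm{cost}(\pi)+\sum_tu_{\pi(t)}\rho_t+p\sum_t(p+u_{\pi(t)})[\rho_t>d_t].
\]
By the choice of $p$, this is at most $A_1:=A_0+p\Omega'+KU^2$ if and only if $\pi$ is feasible and $\mathrm{cost}(\pi)\le\Omega'$.

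Give each blocker weight $A_1+1$, and let
\[
F_0=A_1-\sum_{j\text{ main}}w_jr_j+(A_1+1)(n-K)p .
\]
By \eqref{eq:horn}, completion times can be rounded down without losing feasibility, so they are integers in an optimal schedule. A blocker that is delayed at all is then delayed by at least $1$, which forces $F>F_0$. Hence the optimum is an integer, and it is at most $F_0$ exactly when there is an $\omega$-clique.
\end{proof}

\subsubsection*{From one speed to any standard processor}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the instance of Proposition~\ref{prop:one}, and give each job unit volume.

\emph{Discrete processors.} Divide all times by $ps_k$, so that $p$ becomes the processing time at top speed. Let $E^*=ne(1/s_k)$, and multiply all weights by $\lambda=\lceil ps_k(E^*+1)\rceil$. Lower speeds cannot reduce the optimal flow time. The reduction therefore has gap $(\lambda F_0/(ps_k),E^*,1)$.

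\emph{The power function $s^\alpha$.} We force an almost constant speed by appending light jobs, in the manner of~\cite{AGHV}. Let $W$ be the total weight, and let $\delta=1/(2npW)$. Let $R$ be the least positive integer for which $\mu=(\alpha-1)R^\alpha$ satisfies $\mu\delta^2/2\ge(F_0+1)/p$. Put $\bar x=1/R$, so that $e'(\bar x)=-\mu$. Multiply all times by $\bar x/p$, and add $q=\lceil\mu\rceil$ jobs of weight $1$ released at $n\bar x$.

If there is a clique, run each old job for time $\bar x$. Then run the new jobs for times $\xi(q),\dots,\xi(1)$. This achieves
\[
F\le F^*:=\frac{F_0\bar x}p+\sum_{l=1}^ql\,\xi(l),\qquad E=E^*:=ne(\bar x)+\sum_{l=1}^qe(\xi(l)).
\]

Suppose that there is no clique, and consider an optimal schedule for FE. By Observation~\ref{obs:basic}(c), the new jobs start after all old jobs are complete. Their flow time plus energy is thus at least $q\max\{\sum_jx_j-n\bar x,0\}+\sum_{l\le q}g(l)$, where $j$ ranges over the old jobs. Since $q\ge\mu$,
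\[
F+E\ge F_{\rm old}+\sum_j\bigl(e(x_j)+\mu(x_j-\bar x)\bigr)+\sum_{l=1}^qg(l).
\]
By convexity, each bracket is at least $e(\bar x)$. On $(0,\bar x]$ we have $e''\ge\mu/\bar x$. So if some $x_j\le(1-\delta)\bar x$, its bracket exceeds $e(\bar x)$ by at least $\mu\bar x\delta^2/2\ge(F_0+1)\bar x/p$.

Otherwise, in the original time units, each old job runs for more than $p-\delta p$. By \eqref{eq:horn} and integrality, the deadlines $\lfloor C_j+n\delta p\rfloor$ are then feasible for processing times $p$. Hence $F_{\rm old}\ge(F_0+1-Wn\delta p)\bar x/p=(F_0+\frac12)\bar x/p$. In both cases $F+E\ge F^*+E^*+\bar x/(2p)$, which is the required gap.

\emph{Running times.} For either kind of processor, the instance, including a suitably rounded budget, has moderate magnitude $N$ and is constructed in moderate time. An algorithm polynomial in $N$ would thus be a fixed-parameter algorithm for \textsc{Clique}, which is $\mathsf{W[1]}$-complete~\cite{DF}.

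Under ETH, $3$-colorability of $m$-vertex graphs cannot be decided in time $2^{o(m)}$~\cite{IPZ}. We use the usual grouping argument (cf.~\cite{CHKX}). Split the vertices into $\omega=\lceil(m/\log m)^{1/3}\rceil$ almost equal parts. Create a vertex for each proper coloring of a part, and join compatible colorings of different parts. The resulting graph has $\nu\le\omega3^{\lceil m/\omega\rceil}$ vertices, and its $\omega$-cliques are the proper $3$-colorings. Our reduction gives $\log N=O(m^{2/3}\log^{1/3}m)$. Time $N^{o(\sqrt{\log N/\log\log N})}$ would therefore be $2^{o(m)}$.
\end{proof}

\section{A Polynomial Algorithm for FE-IDUA with \texorpdfstring{$\Dmax\le2$}{Small Shrinking Energy}}

Fix a discrete processor with $\Dmax\le2$. The \emph{periods} of a schedule are the connected components of the union of the open intervals $(r_j,C_j)$.

\begin{lemma}\label{lem:periods}
Some optimal schedule for FE-IDUA runs every job at speed $s_k$, except possibly the last job to complete in each period.
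\end{lemma}
\begin{proof}
Take an optimal schedule that minimizes $\sum_jx_j$. Suppose that $x_j>v_j/s_k$ and that $j$ is not last in its period. Then $r_i<C_j<C_i$ for some job $i$. Shorten $j$ by a small $\delta$, and move the final $\delta$ time units of $i$ into the freed time. The flow time drops by $2\delta$, and the energy grows by at most $\Dmax\delta\le2\delta$. This contradicts the choice of the schedule.
\end{proof}

\begin{proof}[Proof of the algorithmic claims in Theorem~\ref{thm:dichotomy}]
Sort the jobs by release time, and put $r_{n+1}=\infty$. The jobs of a period form a range $i,\dots,i'$ and complete by $r_{i'+1}$.

For each range and each job $\ell$ in it, consider the following candidates. The other jobs of the range run at speed $s_k$ according to SRPT, and $\ell$ runs as early as possible in the time they leave. All jobs must complete by $r_{i'+1}$. The cost is a piecewise linear, lower semicontinuous function of $x_\ell$ with $O(n+k)$ pieces. So the best candidate, if there is one, is found by checking the endpoints of the pieces. A shortest-path computation then finds the cheapest partition into ranges, and the result is a feasible schedule.

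It is also optimal. In a period of the schedule from Lemma~\ref{lem:periods}, Observation~\ref{obs:basic} shows that the last job runs exactly when it is the only pending job. The set of times occupied by the other jobs does not depend on their order. Reordering them by SRPT therefore gives a candidate of no greater cost.

Finally, if $\Dmax\le0$, then speed $s_k$ minimizes both the time and the energy of every job. SRPT at that speed solves B-IDUA whenever the budget can be met.
\end{proof}

\section{A Quasi-Polynomial Algorithm for FE-IDWU}\label{sec:qp}

Fix a discrete processor and an instance of magnitude $N$. Let $Q=O(N)$ be a common denominator of the instance and of the numbers $1/s_i$. We express times and weights in multiples of $1/Q$. Release times, weights and the breakpoints of $e$ are then integers of size $O(N)$. By Observation~\ref{obs:basic}(a), optimal schedules end by an integer time $T=O(N^2)$. A \emph{grid schedule} leaves each interval $[t,t+1)$ with $t\in\mathbb Z$ idle or gives it entirely to one job.

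\begin{lemma}
Some optimal schedule is a grid schedule.
\end{lemma}
\begin{proof}
Take an optimal schedule, and cut $[0,T)$ at the release times. By Observation~\ref{obs:basic}, in each resulting interval $I$ the jobs run one after another from its left end, each in one piece. Regard the lengths $\ell_{jI}\ge0$ of these pieces as variables. Require that $\sum_j\ell_{jI}\le|I|$, and that $\sum_I\ell_{jI}$ stays in the same closed linear piece of $e$ as $x_j$.

Charge each job its energy and its weighted flow time up to the end of its last piece, even if that piece becomes empty. This is an affine function of the variables. It bounds the cost of the corresponding schedule from above, and it equals the optimum at the original point. The constraints form a bipartite transportation system with integer bounds, so the minimum is attained at an integral point.
\end{proof}

Number the jobs so that $w_1\ge\dots\ge w_n$. Let $\sigma$ be an optimal grid schedule for which $(C_1,\dots,C_n)$ is lexicographically smallest. Then
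\begin{equation}\label{eq:start}
\text{no job $i$ starts while a job $j<i$ is pending.}
\end{equation}
Otherwise, Observation~\ref{obs:basic}(c) would give that $w_i=w_j$ and that $j$ has not started. Exchanging the two jobs entirely would then decrease the vector.

For $0\le h\le n$, we call the jobs $1,\dots,h$ \emph{heavy} and the others \emph{light}. The next lemma is the main step.

\begin{lemma}\label{lem:few}
Fix $h$ and integers $t_0<t_1$. If in $\sigma$ some heavy job is waiting at every time in $[t_0,t_1)$, then $O(\log N)$ light jobs run in $[t_0,t_1)$.
\end{lemma}
\begin{proof}
Increase $t_1$ until no heavy job is waiting at $t_1$. A light job $a$ that runs in $[t_0,t_1)$ has $S_a<t_0$ by \eqref{eq:start}. It also has $C_a\le t_1$, because by Observation~\ref{obs:basic}(b) a heavy job that waits while $a$ runs keeps waiting until $C_a$. Order these light jobs by start time, and let $a,a'$ be consecutive. Observation~\ref{obs:basic}(b) and~(c) give
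\[
S_a<S_{a'}<t_0<C_{a'}<C_a\le t_1,\qquad w_a<w_{a'}\le w_h .
\]
Hence each of the four nonnegative integers
\begin{equation}\label{eq:four}
w_a,\qquad C_a-t_0,\qquad w_h-w_a,\qquad t_1+1-C_a
\end{equation}
is strictly monotone along the order. All four are $O(N^2)$. It suffices to show that one of them changes by a factor of at least $2$ from $a$ to $a'$.

We modify $\sigma$ without changing the speed at any time, so the energy stays the same. Start times, completion times and waiting always refer to $\sigma$. Of the time that $a$ and $a'$ use from $S_{a'}$ on, give $a$ the earliest part that completes it. Since $a$ has less than one unit of volume left, it now completes at a time $C'<C_{a'}$. The rest of this time is a set $Z$ that carries exactly one unit of volume and satisfies $C'\le\inf Z<C_{a'}$ and $\sup Z=C_a$.

\emph{Case 1: $C'\le t_0$.} Give $Z$ to $a'$. Optimality of $\sigma$ implies $w_a(C_a-t_0)\le w_{a'}(C_a-C_{a'})$, that is,
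\[
\frac{w_a}{w_{a'}}+\frac{C_{a'}-t_0}{C_a-t_0}\le1 .
\]
So the first or the second quantity in \eqref{eq:four} changes by a factor of at least $2$.

\emph{Case 2: $C'>t_0$.} Repeat the following step while $\inf Z<t_1$. Choose a heavy job $b$ that is waiting at time $\inf Z$. The set $Z$ and the running times of $b$ together carry two units of volume. Give the first unit to $b$, and let the second be the new set $Z$.

The new set begins no earlier than $S_b$. The chosen jobs therefore have strictly increasing start times, so they are distinct and the process ends. In one step, $b$ comes to complete by $\min\{\sup Z,C_b\}$, while $\sup Z$ becomes $\max\{\sup Z,C_b\}$. So the completion time of $b$ drops by at least as much as $\sup Z$ grows.

Give the final set $Z$ to $a'$, and let $C''=\sup Z$. This is a completion time of $\sigma$ larger than $t_1$, so $C''\ge t_1+1$. The heavy jobs gain at least $w_h(C''-C_a)$ in total. Job $a$ gains more than $w_a(C_a-C_{a'})$, and $a'$ loses $w_{a'}(C''-C_{a'})$. Optimality of $\sigma$ gives
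\[
(w_h-w_{a'})(t_1+1-C_a)\le(w_h-w_{a'})(C''-C_a)<(w_{a'}-w_a)(C_a-C_{a'}).
\]
Thus $w_h-w_{a'}<w_{a'}-w_a$ or $t_1+1-C_a<C_a-C_{a'}$. Accordingly, the third or the fourth quantity in \eqref{eq:four} changes by a factor of at least $2$.
\end{proof}

\begin{definition}[Cut]
An integer time $t\in[0,T]$ is an \emph{$h$-cut} if at most one job $j\le h$ has $r_j<t<C_j$ in $\sigma$.
\end{definition}

The times $0$ and $T$ are $n$-cuts, every $h$-cut is an $(h-1)$-cut, and every integer time is a $0$-cut.

\begin{lemma}\label{lem:cuts}
There is a bound $K_0=O(\log N)$ such that, for all $h$, at most $K_0$ jobs $j>h$ run between two consecutive $h$-cuts.
\end{lemma}
\begin{proof}
Let $s<t$ be consecutive $h$-cuts. At most one job runs in $[s,s+1)$. If a light job runs in $[s+1,t)$, let $t_0$ be the first time at which this happens. By Lemma~\ref{lem:few}, it suffices to show that a heavy job is waiting at every integer time $\tau\in[t_0,t)$.

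Suppose that none is waiting at $\tau$. Since $\tau$ is not an $h$-cut, some heavy jobs are pending at $\tau$, and all of them have started by then. Let $b$ be the one that started first. By Observation~\ref{obs:basic}(b) and \eqref{eq:start}, no light job runs in $[S_b,C_b)$. Hence $t_0<S_b\le\tau$, so $S_b$ is not an $h$-cut, and another heavy job $b'$ is pending at $S_b$. Job $b'$ does not run in $[S_b,C_b)$, so it is still pending at $\tau$. It must then have started before $S_b$, which contradicts the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A \emph{task} consists of an interval $[s,t)\subseteq[0,T)$ with integer endpoints and a status for each job. A job is either \emph{whole} or has an \emph{amount} in $\{0,\dots,T\}$. A job with a positive amount may also be marked \emph{final}. A solution of the task is a grid schedule on $[s,t)$ that respects release times, gives each whole job a processing time in the domain of $e$, and runs every other job for exactly its amount. It pays the energy of the whole jobs and the weighted flow time of the whole and the final jobs. The original problem is the task on $[0,T)$ in which all jobs are whole.

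The \emph{$h$-default} status of job $j$ is whole if $j\le h$ and $s\le r_j<t$, and amount $0$ otherwise. A task is \emph{sparse} if, for some $h$, all but at most $K_0+3$ jobs have their $h$-default status. There are $N^{O(\log N)}$ sparse tasks.

Tasks on $[s,m)$ and $[m,t)$ \emph{combine} into a task on $[s,t)$ if every job that is final on the left has amount $0$ on the right, and every job falls under one of the following cases.
\begin{itemize}
\item It is whole in one part, has amount $0$ in the other, and is whole in the result.
\item It has amounts $\ell$ and $\ell'$ in the parts and amount $\ell+\ell'$ in the result. It is final in the result exactly when it is final in one part.
\item It has amounts $\ell$ and $\ell'$ in the parts, is final in one of them, and is whole in the result. Here $\ell+\ell'$ must lie in the domain of $e$, and the energy for this processing time is charged.
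\end{itemize}
Concatenating solutions of the parts gives a solution of the result. Its cost is the sum of their costs and the charged energy.

The algorithm solves the sparse tasks of length $1$ by inspection. For each longer sparse task, in order of length, it tries all pairs of sparse tasks that combine into it and stores the cheapest concatenation of stored solutions, if there is one. This takes time $N^{O(\log N)}$, and all stored solutions are feasible.

It remains to show that the algorithm does as well as $\sigma$. Let $\sigma[s,t)$ be the following task. Job $j$ is whole if $s\le r_j$ and $C_j\le t$. Otherwise, its amount is the time for which $\sigma$ runs it in $[s,t)$, and it is final if $s<C_j\le t$. The restriction of $\sigma$ solves this task, and $\sigma[s,m)$ and $\sigma[m,t)$ always combine into $\sigma[s,t)$. So it suffices to assemble $\sigma[0,T)$ from unit intervals using only sparse tasks of this form.

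We show by induction on $h$ that $\sigma[s,t)$ can be assembled in this way whenever $s<t$ are consecutive $h$-cuts. For $h=0$, the interval has length $1$. For $h\ge1$, let $s'<t'$ be any two $(h-1)$-cuts in $[s,t]$, and compare $\sigma[s',t')$ with the $(h-1)$-default. A job $j<h$ deviates only if $(r_j,C_j)$ contains $s'$ or $t'$, which holds for at most two jobs. A job $j\ge h$ deviates only if it runs in $[s,t)$, which by Lemma~\ref{lem:cuts} holds for at most $K_0+1$ jobs. Thus $\sigma[s',t')$ is sparse. We can therefore join the pieces between consecutive $(h-1)$-cuts from left to right.

Finally, between any two $n$-cuts, at most two jobs deviate from the $n$-default. Joining the pieces between consecutive $n$-cuts from left to right yields $\sigma[0,T)$.
\end{proof}

\section{Discussion and Future Work}

The two intermediate job classes are hard for different reasons. With unit weights, the difficulty comes from the choice of speeds, and on a discrete processor it appears exactly when $\Dmax>2$. With unit sizes, it comes from the order of the jobs and is present on every standard processor. On discrete processors it is quasi-polynomial in the magnitude of the numbers.

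Our bounds for unit sizes do not match: under ETH, the best exponent of $N$ lies between $\sqrt{\log N/\log\log N}$ and $\log N$. The lower bound loses a square root because it uses about $\omega^2$ leaders to compare $\omega$ values. It would be interesting to know whether an algorithm can exploit this.

Theorem~\ref{thm:upper} covers neither energy budgets nor continuous speeds. The exchanges in Lemma~\ref{lem:few} preserve the energy and remain available in both settings. The missing ingredient for an exact algorithm is a replacement for the integral time grid.

\end{document}
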